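# Quantum Anonymous Secret Sharing with Optimal Share Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum anonymous secret sharing lets a group of shareholders recover a quantum secret without revealing who took part. Sikand and Nemec built such schemes from permutation-invariant (PI) codes, and exact PI codes are now known to need shares of $\log n-O(1)$ qubits when a constant fraction of the $n$ shareholders may be absent. In this work, we show that half as many qubits suffice for anonymity, and that this is optimal. For a one-qubit secret, $t\le(\frac12-\delta)n$ missing shares and recovery error $\varepsilon\ge0$, the least share size over all anonymous schemes is
$$\tfrac12\log\Big(1+\tfrac tn\min\{t,\ln(1/\varepsilon)\}\Big)+O(1/\delta)$$
qubits. PI codes need twice the leading term. The optimal schemes use mixed states indexed by rectangular Young diagrams. We also determine the least leakage of PI codes up to a constant factor in the exponent, and the optimal share size at fixed error as $\delta\to0$.

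## I. Introduction

Secret sharing [1] splits a secret among several parties so that large groups can recover it and small groups learn nothing. Its quantum version [2], [3] is closely tied to the correction of erasures. In both settings, the decoder is normally told which party supplied each share.

That information may itself be sensitive, which has motivated classical anonymous secret sharing [4], [5]. Sikand and Nemec [6] gave a quantum anonymous secret sharing (QASS) protocol by combining PI codes with the anonymous transmissions of Christandl and Wehner [7]. They measured leakage by the conditional min-entropy, evaluated it for codes of up to 13 qubits and distance up to 3, and asked for PI codes that leak less.

The parameters of PI codes have since become much better understood. Following [8], Elimelech et al. [9], [10] obtained exact and approximate PI codes correcting linearly many erasures, with local dimension $q$ proportional to $n$. Zhang and Chen [11] proved that the least length of an exact PI code of distance $d$ is $\Theta(d+d^2/(q-1))$. Related length bounds appear in [12], [13]. Thus no exact PI code tolerates $\Omega(n)$ missing shares unless $q=\Omega(n)$.

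In this work, we pass this barrier. Anonymity requires only that the density matrix of the shares be invariant under permutations, and such a state need not lie in the symmetric subspace. We construct exact schemes that tolerate $(\frac12-\delta)n$ missing shares with $q=O_\delta(\sqrt n)$. If a fixed error is allowed, the share size becomes independent of $n$.

Furthermore, we prove a lower bound for every anonymous scheme, exact or approximate. It matches the constructions, as summarized in Table I.

**Table I.** Optimal share size in qubits, up to an additive constant. In the first three rows, $t\le(\frac12-\delta)n$ with $\delta$ fixed.

| Regime | PI codes | All anonymous schemes |
|---|---|---|
| $\varepsilon=0$, $t=\Theta(n)$ | $\log n$ (see [11]) | $\frac12\log n$ |
| $\varepsilon=0$, any $t$ | $\log(1+t^2/n)$ (see [11]) | $\frac12\log(1+t^2/n)$ |
| $\varepsilon\ge e^{-n}$, $t=\Theta(n)$ | $\log\ln(1/\varepsilon)$ | $\frac12\log\ln(1/\varepsilon)$ |
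| $\varepsilon$ fixed, $t=(\frac12-\delta)n$, $n$ large | $\log(1/\delta)$ | $\frac12\log(1/\delta)$ |

Storing information in a subsystem unaffected by a symmetry is a standard idea [14], and code spaces in non-symmetric permutation sectors are considered in [15]. Our contribution is to show that rectangular sectors have so few erasure errors that they give optimal anonymous schemes.

## II. Background

### A. Secret Sharing

As in [6], the secret is one qubit. Logarithms written $\log$ are to base 2.

**Definition II.1.** An *encoding* with share dimension $q\ge2$ is a channel $\mathcal E$ from a qubit to $(\mathbb C^q)^{\otimes n}$. It is *exchangeable* if all its outputs commute with all permutations of the shares. It is *PI* if it is an isometry into $\mathrm{Sym}^n(\mathbb C^q)$.

For an exchangeable encoding, all sets of $j$ shares have the same marginal channel, denoted $\mathcal E_j$.

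Exchangeability costs no generality. Suppose a decoder achieves some entanglement fidelity on every ordered tuple of $j$ shares without being told their owners. Following the encoding by a uniformly random permutation makes it exchangeable and preserves that guarantee. Our lower bounds therefore apply to every scheme with anonymous reconstruction, including the hybrid scheme of [6].

### B. Quantum Error Correction

By the Knill-Laflamme conditions [16], a channel with Kraus operators $K_a$ can be perfectly reversed if and only if every $K_a^\dagger K_b$ is a scalar. We meet these conditions using the following result of [17]. A short topological proof is included for completeness.

**Lemma II.2.** Let $\mathcal S$ be an $M$-dimensional space of operators on $\mathbb C^d$ that contains $I$ and is closed under adjoints. If $d>M$, there is an isometry $W:\mathbb C^2\to\mathbb C^d$ such that $W^\dagger AW$ is a scalar for all $A\in\mathcal S$.

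*Proof.* Take a Hermitian basis $A_1=I,\dots,A_M$ and put $N=2d$. Let $Y$ be the set of $(x,y)\in S^{2N-1}\subset\mathbb C^N$ with $\langle x|A_k|y\rangle=0$ for all $k$. These equations are polynomial in $(\bar x,y)$.

The complement of the cone over $Y$ is thus a union of $M$ open sets whose finite intersections are smooth affine varieties of dimension $N$. Such varieties have no homology above degree $N$ [18, §7]. By Mayer-Vietoris, $S^{2N-1}\setminus Y$ has none above degree $N+M-1$. Alexander duality gives $\tilde H_i(Y;\mathbb F_2)=0$ for $i\le N-M-2$, and in particular for $i\le M$.

Swapping $x$ and $y$ is a free involution of $Y$. By the homological Borsuk-Ulam theorem [19], an odd map $Y\to S^{M-1}$ would force $\tilde H_i(Y;\mathbb F_2)\ne0$ for some $i\le M-1$. Hence the odd map
$$(x,y)\mapsto\big(\langle x|A_k|x\rangle-\langle y|A_k|y\rangle\big)_{k=1}^M$$
has a zero. At that zero, $\sqrt2x$ and $\sqrt2y$ are the columns of $W$. ∎

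### C. Schur-Weyl Duality

We have $(\mathbb C^q)^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$, where $U(q)$ acts irreducibly on $V_\lambda$ and permutations act irreducibly on $S_\lambda$. For a highest weight $\beta$, Weyl's formula is
$$d_\beta:=\dim V_\beta=\prod_{i<j}\Big(1+\frac{\beta_i-\beta_j}{j-i}\Big).\tag{1}$$
For a partition $\lambda$, this equals the product over its boxes of $(q+\text{content})/(\text{hook length})$. The Cauchy identity gives $\sum_{|\alpha|=j}d_\alpha^2=\binom{q^2+j-1}{j}$. See [20] for these facts.

Now let $\lambda=(\ell^r)$ be the rectangle with $r$ rows of length $\ell$, where $2r\le q$. We use two cases of the Littlewood-Richardson rule. The first is the product formula for two rectangles [21], which gives
$$\mathrm{End}(V_\lambda)\cong\bigoplus_{\alpha\subseteq\lambda}V_{[\alpha]},\qquad[\alpha]=(\alpha_1,\dots,\alpha_r,0,\dots,0,-\alpha_r,\dots,-\alpha_1).\tag{2}$$
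The second describes $S_\lambda$ under separate permutations of the first $t$ and last $n-t$ shares [20]:
$$S_\lambda\cong\bigoplus_{\mu\subseteq\lambda,\ |\mu|=t}S_\mu\otimes S_{\mu^c},\qquad\mu^c_i=\ell-\mu_{r+1-i}.\tag{3}$$

### D. Quantum Anonymous Transmission Protocols

The protocol *ANONQ* of [7] uses three GHZ states to send one qubit without identifying the sender. Anonymous collision detection lets several senders take turns. We use this layer exactly as in [6] and model it as an ideal channel, which delivers the submitted shares to the decoder Bob and reveals only their number.

## III. Quantifying Information Leakage

### A. Conditional Min-Entropy

Let $\Phi$ be a maximally entangled state of the secret and a reference qubit $R$. The best fidelity obtainable from $j$ shares $E_j$ is
$$F_j=\max_{\mathcal R}\ \langle\Phi|(\mathrm{id}\otimes\mathcal R\mathcal E_j)(\Phi)|\Phi\rangle .$$
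By [22], the leakage measure of [6] is $H_{\min}(R|E_j)=-\log(2F_j)$. Full recovery means $F_j=1$, and no leakage means $F_j=\frac14$.

**Definition III.1.** An *$(n,t,\varepsilon)$ scheme* is an exchangeable encoding with $F_{n-t}\ge1-\varepsilon$. It is *exact* if $\varepsilon=0$.

Secrecy follows from recovery: the proof of Corollary III.3 gives $F_t\le\frac14+2\sqrt\varepsilon$.

### B. A Lower Bound on Leakage

We start from coherent-state matrix elements, as in the exact bound of [11]. To allow errors, we continue them analytically, adapting a method used in lossy population recovery [23].

**Theorem III.2.** Let $Q\ge2$ and $1\le t\le n$. Let $\Psi$ be a pure state on $R\otimes R'\otimes\mathrm{Sym}^n(\mathbb C^Q)$, where $R$ is a qubit and $R'$ is any finite-dimensional system. Put $\Delta=\Psi-\frac I2\otimes\mathrm{Tr}_R\Psi$, and let $\Delta_s$ be its marginal on $RR'$ and $s$ particles. Then
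$$\|\Delta_t\|_1\ge e^{-272(Q-1)n/t}-2e^{-t}.$$

*Proof.* Write $m=Q-1$ and $D_s=\binom{s+m}{m}=\dim\mathrm{Sym}^s(\mathbb C^Q)$. For a unit vector $z\in\mathbb C^Q$, put $P_z=|z\rangle\langle z|$ and $\psi_z=\langle z|^{\otimes n}|\Psi\rangle\in R\otimes R'$. Let $\varphi_z$ be the projector onto the span of $\psi_z$. With $dz$ the uniform probability measure, define the polynomials
$$g_s(y)=D_s\int\mathrm{Tr}\Big[\Delta_s\Big(\varphi_z\otimes\big(P_z+y(I-P_z)\big)^{\otimes s}\Big)\Big]dz .$$

First, $g_n(0)\ge\frac12$. Indeed, the integrand at $y=0$ is $\|\psi_z\|^2(1-\frac12\mathrm{Tr}\,\sigma_z^2)$, where $\sigma_z$ is the normalized marginal of $\psi_z$ on $R'$. Also $D_n\int\|\psi_z\|^2dz=1$.

Next we bound $g_s$. Expand $(P_z+y(I-P_z))^{\otimes s}=\sum_iy^i\Pi_i(z)$. On the symmetric subspace, $\Pi_i(z)$ is a projector of rank $\binom{i+m-1}{i}$. Schur's lemma then gives
$$0\le D_s\int\varphi_z\otimes\Pi_i(z)\,dz\le\binom{i+m-1}{i}I$$
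on the space supporting $\Delta_s$. Summing over $i$,
$$|g_s(y)|\le\|\Delta_s\|_1(1-|y|)^{-m}\qquad(|y|<1).\tag{4}$$
Here $\|\Delta_s\|_1\le2$ always, and $\|\Delta_s\|_1\le\|\Delta_t\|_1$ for $s\le t$.

Put $p=t/(8n)$ and $b_s=\binom nsp^s(1-p)^{n-s}$. Since
$$P_z+(1-p+py)(I-P_z)=(1-p)I+p\big(P_z+y(I-P_z)\big),$$
permutation invariance gives
$$g_n(1-p+py)=\sum_{s=0}^nb_s\frac{D_n}{D_s}g_s(y).$$
The weights satisfy
$$\sum_sb_s\frac{D_n}{D_s}=\sum_s\binom{n+m}{s+m}p^s(1-p)^{n-s}\le p^{-m}.$$
For $s>t$ we have $D_n/D_s\le(n/t)^m\le p^{-m}$, and $\sum_{s>t}b_s\le(enp/t)^t\le e^{-t}$. Writing $\eta=\|\Delta_t\|_1+2e^{-t}$ and using (4) with $|y|\le\frac12$, we obtain
$$|g_n(x)|\le(2/p)^m\eta\qquad\text{whenever }|x-(1-p)|\le p/2.\tag{5}$$

Finally, let $h(\zeta)=g_n\big((1-p)\zeta(1+\zeta)/2\big)$. At $\zeta=e^{i\theta}$, the argument of $g_n$ has modulus at most $|\cos(\theta/2)|\le1-\frac12\sin^2(\theta/2)$. Hence (4) gives
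$$\ln|h(e^{i\theta})|\le\ln2+m\ln\frac{2}{\sin^2(\theta/2)}.$$
The right side is nonnegative and has mean $(3m+1)\ln2$.

For $|\theta|\le p/3$, we have $|\zeta(1+\zeta)/2-1|\le\frac32|\theta|\le p/2$, so (5) applies on this arc. By subharmonicity of $\ln|h|$,
$$-\ln2\le\ln|h(0)|\le\frac p{3\pi}\ln\big((2/p)^m\eta\big)+(3m+1)\ln2 .$$
Since $3m+2\le5m$, it follows that
$$\ln(1/\eta)\le m\ln(2/p)+33m/p\le34m/p=272mn/t.\qquad∎$$

**Corollary III.3.**

(a) Every $(n,t,\varepsilon)$ scheme satisfies
$$4\sqrt\varepsilon+2e^{-t}\ge e^{-272(Q-1)n/t}$$
with $Q=q^2$. If the scheme is PI, this holds with $Q=q$.

(b) Every PI encoding satisfies
$$F_t\ge\tfrac14+\tfrac1{12}\big(e^{-272(q-1)n/t}-2e^{-t}\big).$$

*Proof.* (a) Let $\rho=(\mathrm{id}\otimes\mathcal E)(\Phi)$. Since $\sqrt\rho$ commutes with permutations, its vectorization $\Psi$ is a purification in $R\otimes R'\otimes\mathrm{Sym}^n(\mathbb C^q\otimes\mathbb C^q)$, as in [24]. For a PI scheme, take $\Psi=\rho$ with $R'$ trivial.

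Let $G$ consist of $R'$ and the first $t$ particles. The decoder recovers $\Phi$ with fidelity at least $1-\varepsilon$ without touching $G$. By Uhlmann's theorem, $\|\Psi_{RG}-\frac I2\otimes\chi_G\|_1\le2\sqrt\varepsilon$ for some state $\chi_G$. Thus $\|\Delta_t\|_1\le4\sqrt\varepsilon$, and Theorem III.2 applies.

(b) In terms of Pauli matrices, $\Delta_t=\frac14\sum_{a=1}^3\sigma_a^T\otimes\mathcal E_t(\sigma_a)$. Some $a$ therefore has $\|\mathcal E_t(\sigma_a)\|_1\ge\frac23\|\Delta_t\|_1$. Measure the sign of $\mathcal E_t(\sigma_a)$ and prepare the matching eigenstate of $\sigma_a$. This achieves fidelity $\frac14+\frac18\|\mathcal E_t(\sigma_a)\|_1$. ∎

## IV. Quantum Anonymous Secret Sharing Protocol

### A. QASS Protocol

We run the protocol of [6] with an exchangeable encoding in place of the PI code.

> **Protocol IV.1 (QASS).**
> *Prerequisite:* The dealer has applied an exchangeable encoding, distributed the shares, and discarded its ancillas and randomness.
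> 1. Each participant anonymously reserves a turn and sends the $\lceil\log q\rceil$ qubits of its share to Bob by *ANONQ*.
> 2. Bob counts the $j$ shares received and applies an optimal recovery channel for $\mathcal E_j$.

The protocol is sender-anonymous against any coalition of Bob and corrupted shareholders. To see this, take two ordered tuples of honest participants of equal length. Some permutation maps one tuple to the other and fixes every corrupted shareholder. By exchangeability, the joint state of the reference, the corrupted shares and the delivered shares is identical in the two cases, even if $\varepsilon>0$.

As in [6], the dealer is not among the corruptible players. For a mixed encoding, it is essential that the discarded registers stay out of the adversary's reach.

### B. Rectangular Encodings

Let $\lambda=(\ell^r)$, $n=r\ell$ and $q\ge2r$. Given an isometry $W:\mathbb C^2\to V_\lambda$, define
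$$\mathcal E(\rho)=W\rho W^\dagger\otimes\frac{I}{\dim S_\lambda}\quad\text{on }V_\lambda\otimes S_\lambda.\tag{6}$$
This encoding is exchangeable, and it is PI when $r=1$.

**Theorem IV.2.** Let $1\le t<n$ and $M=\sum_{\alpha\subseteq\lambda,\,|\alpha|\le t}d_{[\alpha]}$. If $d_\lambda>M$, then for some $W$ the encoding (6) is an exact $(n,t,0)$ scheme with $F_t=\frac14$.

*Proof.* Let $O$ act on the first $t$ shares, and let $s,s'$ be basis vectors of $S_\lambda$. Compress $O$ to $V_\lambda\otimes S_\lambda$ and take its $(s,s')$ block $O_{ss'}\in\mathrm{End}(V_\lambda)$. The span $\mathcal S$ of all these blocks contains $I$ and is closed under adjoints.

Each map $O\mapsto O_{ss'}$ is $U(q)$-equivariant. Hence $\mathcal S$ is a subrepresentation of $\mathrm{End}(V_\lambda)$, and its weights are weights of $\mathrm{End}((\mathbb C^q)^{\otimes t})$. The positive entries of any such weight sum to at most $t$. So only the summands of (2) with $|\alpha|\le t$ can occur, each at most once, and $\dim\mathcal S\le M$. Choose $W$ by Lemma II.2.

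The Kraus operators of $\mathcal E_{n-t}$ are indexed by a basis state $e$ of the missing shares and a basis vector $s$ of $S_\lambda$. They satisfy
$$K_{e,s}^\dagger K_{e',s'}=\frac{W^\dagger(|e\rangle\langle e'|)_{ss'}W}{\dim S_\lambda},$$
which is a scalar. Recovery is therefore exact. The same scalar identities show that $\mathcal E_t$ is a constant channel. ∎

**Example IV.3.** For $q=n=4$ and $\lambda=(2,2)$, we have $d_\lambda=20$. At $t=1$ we have $M=1+15$. This gives an exact scheme for one missing share that is supported entirely outside the symmetric subspace.

The gain over PI codes comes from the number of factors in (1) that grow with $n$. There are $q-1$ of them for a single row, but about $q^2/4$ for a rectangle with $q/2$ rows.

### C. Diluted QASS Protocol

A short scheme can serve many shareholders if most of them receive a dummy state $|\bot\rangle$.

**Lemma IV.4.** Suppose there is an exact $(n',t',0)$ scheme of dimension $q$, and let $n\ge n'$. Let $X$ be the number of elements that a uniformly random $n'$-subset of $[n]$ has in a fixed $t$-subset, and put $\varepsilon=\Pr[X>t']$. Then there is an $(n,t,\varepsilon)$ scheme of dimension $q+1$ with $F_t\le\frac14+\varepsilon$. It can be taken PI if the original scheme is PI.

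*Proof.* Place the $n'$ shares on a uniformly random subset of positions and fill the other positions with $|\bot\rangle$. In the PI case, use the uniform superposition over subsets.

In both cases, the marginal on $j$ positions is a mixture over the number $x$ of real shares present. Its $x$-th term is a reversible encoding of $x$ original shares, and different terms have orthogonal supports. So $F_j$ is the average of the original fidelities $F'_x$. If $X\le t'$, then $F'_{n'-X}=1$ and $F'_X=\frac14$. ∎

Taking $t=t'$ pads an exact scheme to any greater length.

### D. Parameters of Exact Schemes

**Theorem IV.5.** Let $0<\delta\le\frac14$ and $1\le t\le(\frac12-\delta)n$. There is an exact $(n,t,0)$ scheme with
$$q^2\le2^{O(1/\delta)}(1+t^2/n),$$
and an exact PI scheme with $q\le2^{O(1/\delta)}(1+t^2/n)$.

*Proof.* We verify $d_\lambda>M$. We use $(a/b)^b\le\binom ab\le(ea/b)^b$ and the fact that $(e(1+A/t))^t$ increases with $t$.

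*PI schemes.* Take $r=1$ and $q=m+1$. Then $d_\lambda=\binom{n+m}{m}$, and (2) gives $M=\binom{t+m}{m}^2$.

If $t\le n/30$, choose $m=\lceil30t^2/n\rceil\le t$. Then
$$M\le(2et/m)^{2m}\le(n/m)^m<d_\lambda.$$
If $t>n/30$, choose $m=xn$ with $x=\lceil14^{1/(2\delta)}\rceil$. Then
$$M\le\big(e(1+4x)\big)^{(1-2\delta)n}\le(14x^{1-2\delta})^n\le x^n<d_\lambda.$$
Both choices have the required size. They recover the order found in [11] and extend it to all $t\le(\frac12-\delta)n$.

*Mixed schemes with $t>n/10^4$.* It suffices to achieve $q\le2^{O(1/\delta)}\sqrt n$. If $n<4/\delta^2$, the PI scheme does so. Otherwise put
$$r=\ell=\lfloor\sqrt n\rfloor,\qquad n'=r^2,\qquad x=\lceil12^{1/\delta}\rceil,\qquad q=(x+1)r.$$
Then $n'\ge(1-\delta)n$, so $t\le\frac{1-\delta}2n'$. Every content exceeds $-r$ and every hook length is below $2r$. Hence $d_\lambda>(x/2)^{n'}$.

Since $V_{[\alpha]}\subseteq V_\alpha\otimes V_\alpha^*$, the Cauchy identity gives
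$$M\le\binom{q^2+t}{t}\le\Big(e\big(1+\tfrac{32}3x^2\big)\Big)^{(1-\delta)n'/2}\le(6x)^{(1-\delta)n'}\le(x/2)^{n'}.$$
Apply Theorem IV.2 at length $n'$ and pad to length $n$.

*Mixed schemes with $t\le n/10^4$.* Put $r=\lceil50t/\sqrt n\rceil$, $q=2r$ and $\ell=\lfloor n/r\rfloor$. Then $r^2\le t$ and $r\ell\ge n/2$. By (1),
$$d_\lambda>(\ell/2r)^{r^2}\ge(n/4r^2)^{r^2}.$$

To bound $M$, let $u=1+t/r^2$ and $N=\binom q2=2r^2-r$. For $\beta=[\alpha]$ with $|\alpha|\le t$, formula (1) gives
$$d_\beta\le\prod_{i<j}\frac q{j-i}\ \prod_{i<j}\Big(1+\frac{\beta_i-\beta_j}q\Big).$$
The first product equals $\prod_{k=1}^{q-1}q^k/k!$, which is at most $e^{2N}$. Since $\sum_{i<j}(\beta_i-\beta_j)\le2(q-1)t$, the AM-GM inequality bounds the second product by $u^N$.

There are at most $\binom{t+r}r\le(eru)^r$ choices of $\alpha$. Using $u\le2t/r^2$ and $r^2\ge2500t^2/n$, we get
$$M\le(e^2u)^{2r^2-r}(eru)^r\le(e^5u^2)^{r^2}\le(600t^2/r^4)^{r^2}\le(n/4r^2)^{r^2}.$$
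Apply Theorem IV.2 at length $r\ell$ and pad. The final dimension is at most $2r+1$. ∎

## V. Share Size and Information Leakage Results

### A. Optimal Share Size

Let $q_{\rm opt}$ and $q_{\rm PI}$ be the least share dimensions of an $(n,t,\varepsilon)$ scheme and of a PI one, respectively. Define
$$\Lambda=1+\frac tn\min\{t,\ln(1/\varepsilon)\}.$$

**Theorem V.1.** There is an absolute constant $C$ such that, for $0<\delta\le\frac14$, $1\le t\le(\frac12-\delta)n$ and $0\le\varepsilon\le1/e$,
$$\frac\Lambda{544}\le q_{\rm opt}^2\le2^{C/\delta}\Lambda,\qquad\frac\Lambda{544}\le q_{\rm PI}\le2^{C/\delta}\Lambda .$$
The schemes giving the upper bounds also satisfy $F_t\le\frac14+\varepsilon$.

*Proof.* Put $w=\min\{t,\ln(1/\varepsilon)\}$. Corollary III.3(a) gives $6e^{-w/2}\ge e^{-272(Q-1)n/t}$. Hence $\Lambda\le3+544(Q-1)\le544Q$, which proves both lower bounds.

For the upper bounds, put $\kappa=\ln(1/\varepsilon)$ and $\tau=t/n$. If $t\le3\kappa/\delta^2$, then $1+t^2/n\le3\Lambda/\delta^2$, and Theorem IV.5 suffices. Otherwise set
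$$n'=\lceil3\kappa/(\delta^2\tau)\rceil\le n,\qquad t'=\lfloor(1+\delta)\tau n'\rfloor .$$
Then $1\le t'\le(\frac12-\frac\delta2)n'$ and $t'^2/n'\le10\tau\kappa/\delta^2$. Apply Theorem IV.5 to $(n',t')$ with $\delta/2$ in place of $\delta$, and dilute by Lemma IV.4.

The variable $X$ is hypergeometric with mean $\tau n'$, so it obeys the Chernoff bound [25]:
$$\Pr[X>t']\le e^{-\delta^2\tau n'/3}\le\varepsilon.\qquad∎$$

### B. Optimal Leakage

Solving for the error addresses the question of [6] about how little a PI code can leak.

**Corollary V.2.** Fix $\delta$. Let $t\le(\frac12-\delta)n$, and let $q$ exceed a constant depending on $\delta$.

(a) If $t^2\ge544qn$, the least value of $F_t-\frac14$ among PI codes is $\exp(-\Theta(qn/t))$.

(b) If $t^2\ge544q^2n$, the least value of $1-F_{n-t}$ among all anonymous schemes is $\exp(-\Theta(q^2n/t))$.

*Proof.* Take $Q=q$ in (a) and $Q=q^2$ in (b). The hypothesis on $t$ gives $2e^{-t}\le\frac12e^{-272(Q-1)n/t}$, so Corollary III.3 yields the lower bounds. For the upper bounds, apply Theorem V.1 with $\ln(1/\varepsilon)=cQn/t$, where $c>0$ is small enough in terms of $\delta$. ∎

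The lower bounds hold for every $q\ge2$. In particular, for the qubit PI codes used in [6], any fixed fraction of the shares leaks an amount bounded away from zero as $n\to\infty$.

### C. Approaching the No-Cloning Threshold

For approximate schemes, the dependence on $\delta$ can also be made sharp.

**Theorem V.3.**

(a) Fix $q\ge2$ and $0<\tau<\frac12$, and let $t=\lfloor\tau n\rfloor$. There are exchangeable encodings with
$$\limsup_{n\to\infty}(1-F_{n-t})\le\sqrt2\Big(\frac\tau{1-\tau}\Big)^{\lfloor q^2/4\rfloor/2}.$$
PI codes achieve the same bound with $q-1$ in place of $\lfloor q^2/4\rfloor$.

(b) Every $(n,t,\frac1{10})$ scheme with $t\le n/2$ satisfies $(Q-1)\log\frac{n-t}t\ge\frac13$. Here $Q=q^2$, or $Q=q$ if the scheme is PI.

Consequently, for fixed $0<\varepsilon\le\frac1{10}$, $\tau=\frac12-\delta$ and sufficiently large $n$, both $q_{\rm opt}^2$ and $q_{\rm PI}$ are $\Theta_\varepsilon(1/\delta)$.

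*Proof.* (a) Use (6) with $r=\lfloor q/2\rfloor$, or $r=1$ for a PI code, and with $W$ Haar random. We may assume $r\mid n$, since we can round $n$ up and count the extra shares as missing.

By (3) and Schur's lemma, the inclusion of $V_\lambda\otimes S_\lambda$ into $(\mathbb C^q)^{\otimes t}\otimes(\mathbb C^q)^{\otimes(n-t)}$ has the form $\bigoplus_\mu J_\mu\otimes I$. Each $J_\mu:V_\lambda\to V_\mu\otimes V_{\mu^c}$ is an isometric intertwiner. Bob measures the label $\mu^c$, which occurs with probability $\dim S_\mu\dim S_{\mu^c}/\dim S_\lambda$. He is left with the $V_{\mu^c}$ output of $J_\mu$.

The decoupling theorem [26] bounds the average entanglement infidelity of a random qubit code by $\sqrt{2d_E\,\mathrm{Tr}\,\omega^2}$. Here $d_E$ is the dimension of the environment and $\omega$ is the output on a maximally mixed input. In our case $d_E=d_\mu$, and $\omega=I/d_{\mu^c}$ by Schur's lemma. So some $W$ satisfies
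$$1-F_{n-t}\le\mathbb E_\mu\min\Big\{1,\sqrt{2d_\mu/d_{\mu^c}}\Big\}.\tag{7}$$

The normalized character of a transposition in $S_\mu$ is the sum of the contents of $\mu$ divided by $\binom t2$. This equals $\sum_i(\mu_i/t)^2+O(r/t)$. Evaluating a transposition on both sides of (3) gives $\mathbb E\sum_i(\mu_i/t)^2\to1/r$. Since $\sum_i\mu_i=t$, it follows that $\mathbb E\sum_{i\le r}(\mu_i/t-1/r)^2\to0$. Thus $\mu_i/\ell\to\tau$ in probability.

In (1), the factors with $i<j\le r$ have the same product for $\mu$ and $\mu^c$. Therefore
$$\frac{d_\mu}{d_{\mu^c}}=\prod_{i\le r<j\le q}\frac{\mu_i+j-i}{\mu_i^c+j-i}\longrightarrow\Big(\frac\tau{1-\tau}\Big)^{r(q-r)}$$
in probability. Bounded convergence in (7) completes the proof of (a).

(b) Take $\Psi$ from Corollary III.3, and let $B$ consist of $n-t$ of its particles. Decode and then twirl to an isotropic state. Data processing and convexity of the coherent information give
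$$S(B)-S(RB)\ge1-h_2(\tfrac1{10})-\tfrac1{10}\log3>\tfrac13,$$
where $h_2$ is the binary entropy.

By convexity again, the left side is at most $\max_\sigma[S(\sigma_{n-t})-S(\sigma_t)]$. The maximum runs over states $\sigma$ on $\mathrm{Sym}^n(\mathbb C^Q)$, and $\sigma_j$ is the marginal on $j$ particles.

Since $t\le n-t$, this difference is a conditional entropy and is concave in $\sigma$. It is also $U(Q)$-invariant, so the maximally mixed state attains the maximum. The value there is $\log(D_{n-t}/D_t)\le(Q-1)\log\frac{n-t}t$.

The final claim follows because $\log\frac{1-\tau}\tau=\Theta(\delta)$ for $\delta\le\frac14$. ∎

## VI. Conclusion

For every fixed gap below the no-cloning threshold, we have determined the share size of anonymous schemes for one qubit up to an additive constant, at all error levels. Mixed encodings need half as many qubits per share as PI codes. The number of GHZ states spent on *ANONQ* falls by the same factor.

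Several questions remain. Our isometries $W$ are not explicit, and efficient encoders and decoders would be needed in practice. We have not optimized the constants or treated larger secrets.

For exact schemes, we do not know whether the additive $O(1/\delta)$ can be reduced to $O(\log(1/\delta))$. At the exact threshold $n=2t+1$, Corollary III.3 requires $\frac12\log n-O(1)$ qubits per share. Attaching an index to each share of a polynomial code [3] and shuffling gives $2\log n+O(1)$ qubits. Closing this gap is left open.
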